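\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pclass}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\SharpP}{\#\mathrm{P}}
\newcommand{\DeltaTwo}{\Delta_2^{\mathrm{P}}}
\newcommand{\SharpOptP}{\#\!\cdot\!\mathrm{OptP}}
\newcommand{\BIS}{\#\mathrm{BIS}}
\newcommand{\PM}{\#\mathrm{PM}}
\newcommand{\CountPAV}{\#\mathrm{OptimalPAV}}
\DeclareMathOperator{\pav}{pav}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\per}{per}

\title{The Complexity of Counting and Sampling Optimal\\
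Proportional Approval Voting Committees on Structured Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proportional Approval Voting (PAV) can have exponentially many optimal committees. On general profiles, their number is hard even to approximate. We classify the problem on the main structured domains where one optimal committee can be found efficiently. For voter-interval profiles, we give a fully polynomial randomized approximation scheme for the number of optimal committees and a polynomial-time algorithm that samples one almost uniformly. Exact counting is $\SharpP$-complete, even on profiles that are both voter-interval and candidate-interval. On candidate-interval profiles, approximate counting is equivalent to approximately counting independent sets in bipartite graphs. When each candidate has at most two supporters, it is equivalent to approximately counting perfect matchings. Membership and uniqueness are decidable in polynomial time in all these domains. The main algorithm describes the tied committees both as flows and as height functions. The first description reduces a weighted count to a permanent, and the second gives a log-concavity inequality that lets us prescribe the committee size.
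\end{abstract}

\section{Introduction}

In an approval election, every voter marks the candidates she supports, and a rule selects a committee of a given size~\cite{LS}. Proportional Approval Voting (PAV) awards a committee $H_r=1+1/2+\cdots+1/r$ points for each voter who approves $r$ of its members. The committees with the largest total win, and all of them satisfy extended justified representation~\cite{JR}.

The largest total need not determine a committee. Janeczko and Faliszewski~\cite{JF} found that ties are frequent in elections of moderate size. A fixed priority order resolves a tie by treating candidates unequally. The natural alternative is a uniform lottery over the optimal committees. To run this lottery, we must sample from a set that may be exponentially large. To report the chances of a candidate, we must count its members.

\begin{example}\label{ex:path}
Take five voters and four candidates, where $c_j$ is approved by voters $j$ and $j+1$. The committees of size two have the following scores.
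\[
\begin{array}{c|cccccc}
W&\{c_1,c_2\}&\{c_1,c_3\}&\{c_1,c_4\}&\{c_2,c_3\}&\{c_2,c_4\}&\{c_3,c_4\}\\ \hline
\pav(W)&7/2&4&4&7/2&4&7/2
\end{array}
\]
Three committees are optimal, and the uniform lottery elects $c_1$ with probability $2/3$. Lexicographic tie-breaking under a random priority order gives a different lottery: it chooses $\{c_1,c_4\}$ with probability $1/4$ rather than $1/3$. Thus, running an optimization algorithm with random priorities does not solve the sampling problem.
\end{example}

For general profiles, the known results are negative. Ai~\cite{Ai} proves that membership in some or all optimal committees and uniqueness of the optimum are $\DeltaTwo$-complete, and that counting the optima is $\SharpOptP$-complete. That paper closes by asking which of the restrictions that help in finding an optimum also help with these problems. We answer this question for the structural restrictions cited there, namely voter-interval profiles and profiles with at most two supporters per candidate. We also answer it for candidate-interval profiles and for the usual common generalization of the two interval domains.

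\subsection{Our Results}

The committee size, the number of voters, and the number of candidates are all unbounded. In the table, FPRAS stands for a fully polynomial randomized approximation scheme, and $\equiv$ denotes equivalence under approximation-preserving reductions. The problem $\BIS$ counts independent sets in a bipartite graph, and $\PM$ counts perfect matchings in a general graph.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Profiles & Membership, uniqueness & Exact count & Approximate count\\
\midrule
General~\cite{Ai,JF} & $\DeltaTwo$-complete & $\SharpOptP$-complete & $\NP$-hard\\
\midrule
Voter-interval & $\Pclass$ & $\SharpP$-complete & FPRAS\\
Candidate-interval & $\Pclass$ & $\SharpP$-complete & $\equiv\BIS$\\
Voter-candidate-interval & $\Pclass$ & $\SharpP$-complete & $\equiv\BIS$\\
At most two supporters & $\Pclass$ & $\SharpP$-complete & $\equiv\PM$\\
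\bottomrule
\end{tabular}
\end{table}

Our main result is the FPRAS for voter-interval profiles, together with an almost uniform sampler (Theorem~\ref{thm:fpras}). The uniform lottery can therefore be run in polynomial time, up to any inverse-polynomial error. Every candidate's probability of election can also be approximated with small relative error. Exact counting remains $\SharpP$-hard on these profiles (Theorem~\ref{thm:exact}).

The two interval domains behave differently. Optimization has long been known to be easy on candidate-interval profiles~\cite{Peters}, whereas the voter-interval case was settled only in 2026~\cite{MS,ALSV}. For tie-breaking, the candidate-interval case is the difficult one: it has the same approximation complexity as $\BIS$ (Theorem~\ref{thm:bis}), for which we know of no FPRAS.

The main obstacle in the voter-interval case is the committee size. Without it, the relevant sets of candidates are flows in a network, and flows can be counted through the permanent. The size equation is not a flow constraint. We can give each selected candidate a weight $\theta$ and reject samples of the wrong size, but this fails if the desired size is much rarer than the sizes on both sides of it.

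We show that this cannot happen. Dual prices separate the candidates into those that are forced, excluded, and free. No free candidate dominates another, so the free candidates can be ordered to make every ballot an interval. Their prefix counts then form a distributive lattice, and a correlation inequality shows that the number of solutions is log-concave in the size. Consequently, some weight $\theta$ makes the desired size a most likely one.

\subsection{Related Work}

Janeczko and Faliszewski~\cite{JF} introduced the counting problem with uniform sampling as their motivation. For PAV, they prove $\SharpP$-hardness and exclude polynomial approximation ratios unless $\Pclass=\NP$. Ai~\cite{Ai} gives the completeness results in the first row of the table. We are not aware of earlier approximation schemes or samplers for optimal PAV committees on structured profiles.

Elkind and Lackner~\cite{EL} introduced the voter-interval and candidate-interval domains, and Godziszewski et al.~\cite{GBSF} studied their common generalization. Peters~\cite{Peters} computes PAV on candidate-interval profiles with a totally unimodular linear program. Lassota and Sornat~\cite{LaSo} give a polynomial-time algorithm for two supporters per candidate. Manurangsi and Sornat~\cite{MS} solve the voter-interval case by proving that the optimal score is concave in the committee size. Avramidis et al.~\cite{ALSV} show that the linear program has an integral optimum on voter-candidate-interval profiles, using the structure of candidates that do not dominate one another. Section~\ref{sec:membership} follows their idea, in a dual form that describes all optimal committees. The polynomial-time decision results are short consequences of these techniques. Our contribution concerns counting and sampling.

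Jerrum, Sinclair, and Vigoda~\cite{JSV} approximate the permanent. Reductions from orientations and flows to matchings appear in that paper and in Mihail and Winkler~\cite{MW}. Dyer et al.~\cite{DGGJ} identify $\BIS$ as a central problem of approximate counting. Guo and Jerrum~\cite{GJ} approximately count the vertices of $0/1$ polytopes defined by network matrices, and connect transposed network matrices with $\BIS$. Their distinction between the two kinds of matrices underlies the difference between our interval domains. Their algorithm does not directly apply here, because a voter-interval matrix with the size equation need not be totally unimodular.

Sheffield~\cite{Sheffield} proves log-concavity of height differences for random surfaces. We give a short proof of the case we need from the Ahlswede--Daykin inequality~\cite{AD}. Using log-concavity and a weight parameter to reach a prescribed size is also an established technique, for example in counting matchings~\cite{JS}.

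\section{Preliminaries}

We write $[r]=\{1,\ldots,r\}$ and put $H_0=0$.

\begin{definition}
An election $\mathcal E=(C,\mathcal B,k)$ has a set $C$ of $m$ candidates, a list $\mathcal B=(B_1,\ldots,B_n)$ of ballots $B_i\subseteq C$, and a committee size $k\in[m]$. The supporters of a candidate $c$ form the set $N(c)=\{i:c\in B_i\}$. The score of $W\subseteq C$ is
\[
\pav(W)=\sum_{i=1}^n H_{|B_i\cap W|}.
\]
A committee is a $k$-element subset of $C$, and $\Opt(\mathcal E)$ is the set of committees of maximum score.
\end{definition}

Ballots are listed explicitly, including repetitions.

\begin{definition}
The two \emph{membership} problems ask whether a given candidate lies in some member of $\Opt(\mathcal E)$ and whether it lies in every member. The \emph{uniqueness} problem asks whether $|\Opt(\mathcal E)|=1$. The function $\CountPAV$ returns $|\Opt(\mathcal E)|$.
\end{definition}

\begin{definition}
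A profile is \emph{voter-interval} (VI) if the voters can be ordered so that every $N(c)$ is consecutive. It is \emph{candidate-interval} (CI) if the candidates can be ordered so that every $B_i$ is consecutive. It is \emph{voter-candidate-interval} (VCI) if all voters and candidates can be assigned closed real intervals such that $c\in B_i$ exactly when the intervals of $c$ and $i$ intersect.
\end{definition}

Every VI or CI profile is VCI, as one side can be represented by points. An order that makes given sets consecutive can be found in polynomial time whenever one exists~\cite{BL}. Our algorithms therefore need no order or representation as input. The notions from approximate counting are defined in Appendix~\ref{app:background}.

\section{Complexity of Optimal Membership and Uniqueness}
\label{sec:membership}

\begin{theorem}\label{thm:decision}
On VCI profiles, both membership problems and uniqueness are in $\Pclass$, and $\CountPAV$ is in $\SharpP$.
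\end{theorem}

We prove this by replacing the objective with a system of constraints. The same system is the starting point for counting.

\begin{definition}
An \emph{interval system} on $[f]$ consists of possibly empty intervals $I_1,\ldots,I_n\subseteq[f]$ and integers $a_i\le b_i\le a_i+1$. A \emph{solution} is a set $X\subseteq[f]$ with $a_i\le|X\cap I_i|\le b_i$ for every $i$. Solutions may have any size.
\end{definition}

\begin{theorem}\label{thm:structure}
Given a VCI election, one can compute in polynomial time disjoint sets $C^+,F\subseteq C$, an order identifying $F$ with $[f]$, and an interval system with $I_i=B_i\cap F$, such that
\begin{equation}\label{eq:opt}
\Opt(\mathcal E)=\{C^+\cup X: X\text{ is a solution and }|X|=\kappa\},
\qquad \kappa=k-|C^+|.
\end{equation}
Moreover, there are no $c,d\in F$ with $N(c)\subsetneq N(d)$.
\end{theorem}

\begin{proof}
Consider the linear program in variables $x_c,z_{it}\in[0,1]$, where $c\in C$, $i\in[n]$, and $t\in[m+1]$:
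\[
\text{maximize }\sum_{i,t}\frac{z_{it}}{t}
\quad\text{subject to}\quad
\sum_t z_{it}=\sum_{c\in B_i}x_c\ \ (i\in[n]),\qquad \sum_c x_c=k.
\]
A committee $W$ gives a feasible point of value $\pav(W)$. Its vector $x$ is the characteristic vector of $W$, and $z_{it}=1$ exactly for $t\le|B_i\cap W|$.

Compute optimal dual multipliers $y_i$ for the voter equations and $\lambda$ for the size equation. Put $y(c)=\sum_{i\in N(c)}y_i$. At every feasible point, the objective equals
\[
\lambda k+\sum_{i,t}\Bigl(\frac1t-y_i\Bigr)z_{it}+\sum_c\bigl(y(c)-\lambda\bigr)x_c .
\]
By complementary slackness, a feasible point is optimal exactly when all variables with positive coefficients in this expression equal one and all variables with negative coefficients equal zero. No feasible point has $z_{it}=1$ for all $m+1$ values of $t$. Hence $y_i\ge1/(m+1)>0$ for every voter.

Let $C^+$, $F$, and $C^-$ contain the candidates with $y(c)>\lambda$, $y(c)=\lambda$, and $y(c)<\lambda$, respectively. Let $\alpha_i$ count the $t\in[m+1]$ with $1/t>y_i$, and let $\beta_i$ count those with $1/t\ge y_i$. The numbers $1/t$ are distinct, so $\alpha_i\le\beta_i\le\alpha_i+1$. A vector $x\in[0,1]^C$ extends to an optimal point exactly when
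\begin{equation}\label{eq:face}
x=1\text{ on }C^+,\quad x=0\text{ on }C^-,\quad
\sum_c x_c=k,\quad
\alpha_i\le\sum_{c\in B_i}x_c\le\beta_i\ \ (i\in[n]).
\end{equation}

Since all $y_i$ are positive, $N(c)\subsetneq N(d)$ implies $y(c)<y(d)$. This cannot happen within $F$. Take a VCI representation, and give candidates with equal supporter sets the same real interval. Containment of real intervals implies containment of supporter sets, so distinct intervals of candidates in $F$ are never nested. We can thus order $F$ so that left and right endpoints are both nondecreasing. A voter with interval $[s,t]$ approves the candidates whose left endpoint is at most $t$ and whose right endpoint is at least $s$. These form the intersection of a prefix and a suffix. An order making every $B_i\cap F$ consecutive therefore exists, and we compute one by~\cite{BL}.

After substituting the fixed coordinates, every row of \eqref{eq:face} has consecutive ones. This includes the size equation. Such a matrix is totally unimodular~\cite{Schrijver}. The system is feasible because the linear program has an optimum, so it has an integral solution. Thus, the value of the program is the maximum PAV score, and a committee is optimal exactly when it satisfies \eqref{eq:face}. Setting $a_i=\alpha_i-|B_i\cap C^+|$ and $b_i=\beta_i-|B_i\cap C^+|$ proves \eqref{eq:opt}.
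\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decision}]
Adding $x_c=0$ or $x_c=1$ to \eqref{eq:face} preserves total unimodularity. Two linear feasibility tests therefore determine whether some optimum excludes $c$ and whether some optimum contains $c$. The optimum is unique exactly when no candidate passes both tests. Finally, \eqref{eq:opt} is a polynomial-time test for optimality, so the count is in $\SharpP$.
\end{proof}

We call the candidates in $F$ \emph{free}. It will be useful to encode $X\subseteq[f]$ by its \emph{height function} $p_j=|X\cap[j]|$, for $0\le j\le f$. Suppose an interval system has a solution, so that the constraints of its empty intervals hold automatically. Its solutions then correspond to the integer vectors with $p_0=0$ and
\begin{equation}\label{eq:heights}
0\le p_j-p_{j-1}\le1\ \ (j\in[f]),\qquad
a_i\le p_r-p_{l-1}\le b_i\ \ (I_i=\{l,\ldots,r\}\ne\varnothing).
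\end{equation}
The size of the solution is $p_f$.

\section{Complexity of Approximate Counting and Sampling}
\label{sec:fpras}

\begin{theorem}\label{thm:fpras}
On VI profiles, $\CountPAV$ has an FPRAS, and the optimal committees have an almost uniform sampler. The number of optimal committees containing a given candidate also has an FPRAS.
\end{theorem}

Apply Theorem~\ref{thm:structure}. If $F$ is empty, the optimum is unique. If some free candidate has no supporters, then none has any, and the optima correspond to all $\kappa$-subsets of $F$. We may therefore assume that $f\ge1$ and that each free candidate is supported by a nonempty interval of voters.

Let $A_j$ be the number of solutions of size $j$, and define
\[
Z(\theta)=\sum_{j=0}^f A_j\theta^j\qquad(\theta>0).
\]
Let $\mu_\theta$ be the distribution that gives a solution $X$ probability $\theta^{|X|}/Z(\theta)$. We want to estimate $A_\kappa$, which is positive. We first use the order of the voters to approximate $Z(\theta)$ and sample from $\mu_\theta$. We then use the order of the free candidates to choose $\theta$.

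We rely on the following theorem of Jerrum, Sinclair, and Vigoda~\cite{JSV}. The permanent of a nonnegative rational square matrix $K$ has an FPRAS. If it is positive, one can also sample a permutation $\sigma$ with probability proportional to $\prod_e K_{e,\sigma(e)}$, up to total variation distance $\delta$, in time polynomial in the input length and $1/\delta$.

\begin{lemma}\label{lem:permanent}
For rational $\theta>0$, the value $Z(\theta)$ has an FPRAS. One can sample from $\mu_\theta$ up to total variation distance $\delta$ in time polynomial in the input length and $1/\delta$.
\end{lemma}

\begin{proof}
Number the voters in their interval order. Form a directed multigraph on nodes $0,\ldots,n$. A free candidate with supporters $\{l,\ldots,r\}$ gives a \emph{candidate arc} from $l-1$ to $r$. Each voter $i$ with $b_i=a_i+1$ gives a \emph{slack arc} from $i-1$ to $i$.

An arc from $v$ to $w$ \emph{spans} the voters $v+1,\ldots,w$. Call a set $Y$ of arcs \emph{exact} if every voter $i$ is spanned by exactly $b_i$ of its arcs. Exact sets are in bijection with solutions $X$. Indeed, the candidate arcs specify $X$, and the slack arc of voter $i$ must be used exactly when $|X\cap I_i|=b_i-1$.

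Put $b_0=b_{n+1}=0$. Taking differences between consecutive voters shows that $Y$ is exact if and only if
\begin{equation}\label{eq:flow}
\mathrm{out}_Y(v)-\mathrm{in}_Y(v)=b_{v+1}-b_v\qquad(0\le v\le n).
\end{equation}
Let $\mathrm{in}(v)$ be the indegree of $v$ in the whole multigraph, and put $t_v=\mathrm{in}(v)+b_{v+1}-b_v$. Assign each arc in $Y$ to its tail and every other arc to its head. Node $v$ receives $\mathrm{out}_Y(v)+\mathrm{in}(v)-\mathrm{in}_Y(v)$ arcs. Hence \eqref{eq:flow} says that every node $v$ receives exactly $t_v$ arcs. An exact set exists, so the $t_v$ are nonnegative and sum to the number of arcs.

Define a square matrix $K_\theta$ with one row per arc and $t_v$ columns per node $v$. A candidate arc has entry $\theta$ in the columns of its tail and entry $1$ in those of its head. A slack arc has entry $1$ in the columns of both endpoints. All other entries are zero. A permutation of positive weight assigns $t_v$ arcs to each node $v$, so it determines a solution $X$. Every solution arises from exactly $\prod_v t_v!$ permutations, each of weight $\theta^{|X|}$. Therefore
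\[
\per K_\theta=Z(\theta)\prod_v t_v!,
\]
and a permutation drawn in proportion to its weight gives a sample from $\mu_\theta$. Both claims follow from~\cite{JSV}.
\end{proof}

The flow description alone does not control the size.

\begin{example}
Consider the four supporter sets $\{1\}$, $\{2\}$, $\{3\}$, and $\{1,2,3\}$, and require every voter to be covered exactly once. The possible sizes are one and three, so the counts by size are not log-concave. Theorem~\ref{thm:structure} prevents these four candidates from all being free. In Example~\ref{ex:path}, the prices $y_i=1$ and $\lambda=2$ make all candidates free, with $a_i=0$ and $b_i=1$. There $Z(\theta)=1+4\theta+3\theta^2$.
\end{example}

We use the counting form of the Ahlswede--Daykin inequality~\cite{AD}. For subsets $\mathcal P,\mathcal Q$ of a finite distributive lattice,
\begin{equation}\label{eq:AD}
|\mathcal P|\,|\mathcal Q|\le|\mathcal P\vee\mathcal Q|\,|\mathcal P\wedge\mathcal Q|,
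\end{equation}
where $\mathcal P\vee\mathcal Q$ and $\mathcal P\wedge\mathcal Q$ are the sets of joins and meets of one element from each.

\begin{lemma}\label{lem:logconcave}
For $0\le s<t\le f$, we have $A_sA_t\le A_{s+1}A_{t-1}$. In particular, the indices $j$ with $A_j>0$ form an interval, and $A_j/A_{j+1}$ is nondecreasing where both terms are positive.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the set of integer vectors satisfying \eqref{eq:heights}, with no condition on $p_0$. It is invariant under adding a constant to all coordinates. Each of its constraints has the form $p_v\le p_w+d$, so $\mathcal L$ is also closed under coordinatewise maximum and minimum.

Write $\mathcal L(\alpha,\beta)$ for the vectors in $\mathcal L$ with $p_0=\alpha$ and $p_f=\beta$. This set has $A_{\beta-\alpha}$ elements. Take
\[
\mathcal P=\mathcal L(0,t),\qquad \mathcal Q=\mathcal L(1,s+1).
\]
Both lie in the distributive lattice $\{0,\ldots,f+1\}^{f+1}$. Since $s+1\le t$, we have
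\[
\mathcal P\vee\mathcal Q\subseteq\mathcal L(1,t),\qquad
\mathcal P\wedge\mathcal Q\subseteq\mathcal L(0,s+1).
\]
Now \eqref{eq:AD} gives $A_tA_s\le A_{t-1}A_{s+1}$. If $A_s$ and $A_t$ are positive, so is $A_{s+1}$, which rules out gaps. The case $t=s+2$ gives the monotonicity of the ratios.
\end{proof}

We do not know the ratios, but a polynomial list of weights suffices. Put $\theta_\tau=(1+1/f)^\tau$ for the $T=2f^2+1$ integers $\tau$ with $|\tau|\le f^2$. These rationals have polynomial bit length.

\begin{lemma}\label{lem:tilt}
For some $\tau$, a sample from $\mu_{\theta_\tau}$ has size $\kappa$ with probability at least $1/(3(f+1))$.
\end{lemma}

\begin{proof}
Every positive $A_j$ lies between $1$ and $2^f$. If $\kappa$ is the least index with $A_\kappa>0$, put $\theta^*=2^{-f}$. Otherwise, put $\theta^*=A_{\kappa-1}/A_\kappa$. In either case, $2^{-f}\le\theta^*\le2^f$. By Lemma~\ref{lem:logconcave}, the sequence $A_j(\theta^*)^j$ is nondecreasing up to $\kappa$ and nonincreasing afterwards.

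Since $(1+1/f)^f\ge2$, some $\theta=\theta_\tau$ is within a factor $1+1/f$ of $\theta^*$. For every $j$,
\[
A_j\theta^j\le(1+1/f)^{|j-\kappa|}A_\kappa\theta^\kappa\le3A_\kappa\theta^\kappa .
\]
Summing over $j$ gives $Z(\theta)\le3(f+1)A_\kappa\theta^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpras}]
A \emph{trial} chooses $\tau$ uniformly, draws $X$ from $\mu_{\theta_\tau}$, and accepts if $|X|=\kappa$. With exact sampling, each solution of size $\kappa$ is produced with the same probability
\[
\gamma=\frac1T\sum_\tau\frac{\theta_\tau^\kappa}{Z(\theta_\tau)} .
\]
By Lemma~\ref{lem:tilt}, the acceptance probability satisfies
\[
\pi=A_\kappa\gamma\ge\rho:=\frac1{3(f+1)T}.
\]

To sample with error $\delta$, run $R=\lceil\rho^{-1}\ln(2/\delta)\rceil$ trials. Return $C^+\cup X$ for the first accepted solution, or a fixed optimal committee if none is accepted. With exact trials, all fail with probability at most $\delta/2$, and otherwise the output is uniform on $\Opt(\mathcal E)$. Implementing each trial by Lemma~\ref{lem:permanent} with error $\delta/(2R)$ adds at most $\delta/2$ to the total variation distance.

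To count with relative error $\varepsilon\le1$, implement trials with error $\varepsilon\rho/10$. Their acceptance probability is then within a factor $1\pm\varepsilon/10$ of $\pi$. By a Chernoff bound, $O(\rho^{-1}\varepsilon^{-2})$ trials estimate it within a further factor $1\pm\varepsilon/10$, with probability at least $7/8$. Call this estimate $\widehat\pi$. Next, estimate all $T$ values $Z(\theta_\tau)$ within a factor $1\pm\varepsilon/10$. Taking medians makes the joint success probability at least $7/8$. Substitute these estimates into the formula for $\gamma$ to obtain $\widehat\gamma$. With probability at least $3/4$,
\[
(1-\varepsilon/10)^3A_\kappa\le\widehat\pi/\widehat\gamma\le(1+\varepsilon/10)^3A_\kappa .
\]
This is an FPRAS for $A_\kappa=|\Opt(\mathcal E)|$.

Finally, let $c$ be a given candidate. If $c\notin F$, it lies in all optima or in none. If $c\in F$, use Theorem~\ref{thm:decision} to test whether it lies in some optimum, and return zero if not. Otherwise, delete $c$ from $F$, decrease $\kappa$ by one, and decrease $a_i$ and $b_i$ by one for every $i\in N(c)$. The result is an interval system with a solution of the required size, and its supporter sets are still intervals of voters. The same algorithm applies.
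\end{proof}

The only property of the harmonic increments used so far is that they are positive and strictly decreasing. Replacing $1/t$ by $w_t$ in the linear program gives the following extension.

\begin{corollary}\label{cor:thiele}
Theorems~\ref{thm:decision} and~\ref{thm:fpras} hold for every Thiele rule in which a voter with $r$ approved members contributes $w_1+\cdots+w_r$, where $w_1>w_2>\cdots>0$ are rationals and $w_t$ is computable in time polynomial in $t$.
\end{corollary}

\section{Complexity of Exact Counting}
\label{sec:exact}

\begin{theorem}\label{thm:exact}
$\CountPAV$ is $\SharpP$-complete under Turing reductions on profiles that are both VI and CI.
\end{theorem}

Membership follows from Theorem~\ref{thm:decision}. For hardness, we need a converse to Theorem~\ref{thm:structure}. The next lemma turns constraints into a PAV objective by repeating ballots. It introduces no new ballot types, so it preserves both interval properties.

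\begin{lemma}\label{lem:realize}
Let $B_1,\ldots,B_q$ be subsets of $C$ such that every candidate lies in exactly $L$ of them. Let $0\le a_i\le b_i\le a_i+1$ be integers. Suppose that some $k$-element set $W$ satisfies
\begin{equation}\label{eq:ranges}
a_i\le|B_i\cap W|\le b_i\qquad(i\in[q]).
\end{equation}
Form an election with $\nu_i=a_i+b_i+1$ copies of ballot $B_i$. Its optimal committees are exactly the $k$-element sets satisfying \eqref{eq:ranges}.
\end{lemma}

\begin{proof}
For a committee $W$, put $u_i=|B_i\cap W|$. Since $\sum_i u_i=Lk$,
\[
\pav(W)=2Lk+\sum_i\bigl(\nu_iH_{u_i}-2u_i\bigr).
\]
The $i$th summand changes by $\nu_i/u-2$ when its argument increases from $u-1$ to $u$. This change is positive for $u\le a_i$ and negative for $u>b_i$. It is zero if $u=b_i=a_i+1$. Hence the summand is maximized exactly when $a_i\le u_i\le b_i$. By assumption, some committee maximizes all summands at once, so every optimal committee does.
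\end{proof}

An \emph{Eulerian orientation} gives every vertex equal indegree and outdegree. Guo and Williams~\cite{GW} prove that counting these orientations is $\SharpP$-hard for planar $4$-regular graphs. We encode them as heights on a grid. Reading the grid row by row turns horizontal height differences into candidates and vertical differences into ballots.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Subdivide the edges of the given nonempty graph to make it simple. A planar graph of maximum degree four has a crossing-free drawing in a square grid of polynomial size, computable in polynomial time~\cite{TT}. The drawing is a subgraph $D$ of the grid with all degrees even. Subdivision preserves the number of Eulerian orientations, so it suffices to count those of $D$.

Choose a rectangle of grid cells with $D$ strictly in its interior. Let it have $L$ columns, and number its cells $1,\ldots,M$ row by row. Because the degrees of $D$ are even, there is a coloring $\chi$ of the cells by $0$ and $1$ that is zero on the boundary cells and changes exactly across edges of $D$.

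Eulerian orientations correspond bijectively to integer functions $h$ on the cells that vanish on boundary cells, change by $\pm1$ across edges of $D$, and do not change across other edges. Indeed, orient each edge with the higher cell on its left. The changes around a grid vertex sum to zero exactly when its indegree equals its outdegree. Since the rectangle is simply connected, changes with this property determine a unique $h$.

Every such $h$ is congruent to $\chi$ modulo two. Put $g=(h-\chi)/2$, and extend $g$ and $\chi$ by zero to all integers outside $[M]$. The conditions on $h$ become
\begin{equation}\label{eq:grid}
g(j)-g(j')\in\{0,\ \chi(j')-\chi(j)\}\qquad\text{whenever }j-j'\in\{1,L\}.
\end{equation}
To check this, note that \eqref{eq:grid} is the required condition when $j$ and $j'$ are adjacent cells. In every other pair, each index is a boundary cell or lies outside $[M]$, and the condition holds because both values are zero. Conversely, the conditions with $j-j'=L$ force $g$ to vanish on the boundary cells. Thus, Eulerian orientations correspond to the integer functions $g$ that vanish outside $[M]$ and satisfy \eqref{eq:grid}.

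Let the candidate set be $C=\{j:\chi(j)\ne\chi(j-1)\}$. Let $q_j$ count the indices $i\le j$ with $\chi(i-1)=0$ and $\chi(i)=1$, and put $p_j=g(j)+q_j$. The conditions \eqref{eq:grid} with $j-j'=1$ say that $p_j-p_{j-1}$ is zero or one for $j\in C$ and is zero otherwise. Equivalently, $p_j$ counts the elements up to $j$ of a unique set $W\subseteq C$. The function $g$ vanishes beyond $M$ exactly when $|W|=k$, where $k=q_M\ge1$.

For $j\in[M+L-1]$, define
\[
B_j=C\cap\{j-L+1,\ldots,j\},\qquad d_j=q_j-q_{j-L}.
\]
Since $|B_j\cap W|=p_j-p_{j-L}$, the remaining nontrivial conditions are
\[
|B_j\cap W|\in\{d_j,\ d_j+\chi(j-L)-\chi(j)\}.
\]
The allowed values differ by at most one. They are nonnegative, because $\chi(j-L)=0$ and $\chi(j)=1$ imply $d_j\ge1$. The function $g=0$ shows that the conditions are feasible.

Each candidate $c$ lies in exactly the $L$ sets $B_c,\ldots,B_{c+L-1}$. Lemma~\ref{lem:realize} therefore gives an election of polynomial size whose optimal committees correspond bijectively to the Eulerian orientations. Every ballot is an interval of candidates. Ordering the voters by $j$ makes every supporter set an interval as well.
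\end{proof}

\section{Complexity of Counting on Candidate-Interval Profiles}
\label{sec:ci}

\begin{theorem}\label{thm:bis}
On CI profiles, and also on VCI profiles, $\CountPAV$ is equivalent to $\BIS$ under approximation-preserving reductions. An almost uniform sampler for optimal committees on CI profiles would give an FPRAS for $\BIS$.
\end{theorem}

The height description \eqref{eq:heights} remains available on these profiles, but the flow description does not. Ballots may now be nested, which lets them compare any two heights. As in~\cite{Ai}, we represent a Boolean variable by a pair of candidates.

\begin{proof}
For hardness, take a bipartite graph with sides $U$ and $V$. Number its vertices $1,\ldots,s$, with $U$ first. Put $k=s$ and order $2s$ candidates as
\[
c_1^1,c_1^0,c_2^1,c_2^0,\ldots,c_s^1,c_s^0 .
\]
We specify ballots together with allowed ranges, as in Lemma~\ref{lem:realize}.
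\begin{enumerate}
\item For each vertex $j$, take $\{c_j^1,c_j^0\}$ with range $\{1\}$.
\item For each edge $ij$ with $i\in U$ and $j\in V$, take the interval from $c_i^0$ to $c_j^1$, with range $\{j-i,j-i+1\}$.
\item Add singleton ballots with range $\{0,1\}$ until all candidates lie in equally many ballots.
\end{enumerate}
The first constraints say that $W=\{c_j^{x_j}:j\in[s]\}$ for some $x\in\{0,1\}^s$. The ballot of edge $ij$ then contains
\[
(1-x_i)+(j-i-1)+x_j=j-i+x_j-x_i
\]
members of $W$. Its constraint is therefore $x_i\le x_j$. All these inequalities hold exactly when
\[
\{i\in U:x_i=1\}\cup\{j\in V:x_j=0\}
\]
is independent. The singleton constraints are vacuous, and $x=0$ is feasible. Lemma~\ref{lem:realize} gives a CI election whose optimal committees are in explicit bijection with the independent sets. A sampler for the former samples the latter, and self-reducibility then gives an FPRAS for $\BIS$~\cite{JVV}.

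For the converse, Dyer et al.~\cite{DGGJ} show that $\BIS$ is equivalent under approximation-preserving reductions to counting the models of CNF formulas with at most one positive and at most one negative literal per clause. Apply Theorem~\ref{thm:structure} to a VCI election; we may assume $f\ge1$. For $0\le j\le f$ and $t\in[f]$, introduce a Boolean variable $e_{j,t}$ meaning $p_j\ge t$. Interpret $e_{j,t}$ as true for $t\le0$ and as false for $t>f$.

The implications $e_{j,t+1}\Rightarrow e_{j,t}$ give each vector $p\in\{0,\ldots,f\}^{f+1}$ exactly one encoding. An inequality $p_v-p_w\le d$ from \eqref{eq:heights} is equivalent to
\[
e_{v,t}\Rightarrow e_{w,t-d}\qquad(0\le t\le f).
\]
The conditions $p_0=0$ and $p_f=\kappa$ are expressed by unit clauses. The resulting formula has the required form and exactly $|\Opt(\mathcal E)|$ models.
\end{proof}

\begin{example}
For a single edge, the construction has three voters for each pair $\{c_j^1,c_j^0\}$, four for $\{c_1^0,c_2^1\}$, and two for each of $\{c_1^1\}$ and $\{c_2^0\}$. The assignments $00$, $01$, and $11$ have score $12$, while $10$ has score $10$. The three optima represent the three independent sets.
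\end{example}

\section{Complexity of Counting with Two Supporters}
\label{sec:two}

\begin{theorem}\label{thm:two}
Suppose that every candidate has at most two supporters. Then membership and uniqueness are in $\Pclass$, and $\CountPAV$ is $\SharpP$-complete under Turing reductions. Moreover, $\CountPAV$ is equivalent to $\PM$ under approximation-preserving reductions.
\end{theorem}

We represent committees by perfect matchings. Different committees have different numbers of representations, so we use edge weights to cancel this difference.

We need the dual solution produced by Edmonds' algorithm~\cite{Edmonds,Schrijver}. Given a graph with a perfect matching and rational edge rewards, it computes in polynomial time a set of \emph{tight} edges and a family $\mathcal S$ of odd vertex sets. A perfect matching has maximum reward exactly when it uses only tight edges and has exactly one edge leaving each set in $\mathcal S$.

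\begin{proof}
For the lower bounds, take a graph with $2k$ vertices that has a perfect matching; this condition can be tested in polynomial time. Let its vertices be voters and its edges be candidates supported by their endpoints. A committee has score at most $2k$, with equality exactly when it is a perfect matching. This reduces $\PM$, which is $\SharpP$-hard~\cite{Valiant}, to our problem.

For the upper bounds, give each candidate private fictitious supporters until it has exactly two. Construct a graph $\Gamma$ as follows.
\begin{enumerate}
\item Each candidate has two adjacent \emph{ports}, one belonging to each supporter.
\item Each voter $i$ has \emph{slots} numbered $1,\ldots,|B_i|$, adjacent to all her ports.
\item There are $2m-2k$ spare vertices, adjacent to all $2m$ slots.
\end{enumerate}
An edge from a port to slot $t$ of a real voter has reward $1/t$. All other rewards are zero.

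In a perfect matching, exactly $2k$ slots are matched to ports. The ports of a candidate are either matched to each other or both matched to slots. The candidates of the second kind form a committee $W$, and every committee arises in this way. The largest reward for a given $W$ is $\pav(W)$. It is attained exactly when each voter uses her first $u_i=|B_i\cap W|$ slots. Thus, maximum-reward perfect matchings represent precisely the optimal committees. A candidate can be forced or excluded by deleting edges at its ports, so weighted matching decides membership and uniqueness. It also computes the optimal score, which puts counting in $\SharpP$.

Each optimal committee has $(2m-2k)!\prod_i u_i!$ maximum-reward representations. Give every edge from a port to a slot numbered $t$ the \emph{weight} $1/t$, and give all other edges weight one. The weight of a matching is the product of its edge weights. Each of these representations has weight $1/\prod_i u_i!$. Hence every optimal committee contributes the same total weight $(2m-2k)!$.

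Compute the tight edges and $\mathcal S$, and delete all other edges. Let $v$ be the number of vertices of $\Gamma$. For a rational error $\varepsilon\le1$, put $\eta=\varepsilon/(4v^v)$. Multiply the weight of an edge by $\eta$ for each set of $\mathcal S$ that it leaves. Every perfect matching leaves each odd set at least once. It therefore gains the factor $\eta^{|\mathcal S|}$ if it has maximum reward, and a factor at most $\eta^{|\mathcal S|+1}$ otherwise. There are at most $v^v$ perfect matchings, so their total weight is
\[
\eta^{|\mathcal S|}\bigl((2m-2k)!\,|\Opt(\mathcal E)|+\xi\bigr),\qquad 0\le\xi\le\varepsilon/4 .
\]
Approximating this total within a factor $1\pm\varepsilon/4$ approximates $|\Opt(\mathcal E)|$ within $1\pm\varepsilon$.

It remains to remove the weights by a standard gadget. Multiplying all weights by a common denominator $Q$ multiplies the total by $Q^{v/2}$ and leaves integers of polynomial bit length. For an edge $xy$ of weight $w$, take a simple acyclic digraph of size $O(1+\log w)$ with source $x$, sink $y$, and exactly $w$ paths between them. Such a digraph is obtained from the binary expansion of $w$ by doubling and adding paths. Split each inner node $a$ into adjacent vertices $a^-,a^+$, and replace each arc $ab$ by the edge $a^+b^-$, where $x^+=x$ and $y^-=y$. A matching of the gadget can cover all inner vertices in one way using neither endpoint, in $w$ ways using both, and in no way using exactly one. Substituting these gadgets gives the required instance of $\PM$.
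\end{proof}

A recent preprint~\cite{OpenAI} announces an FPRAS for $\PM$ on all simple graphs. Combined with Theorem~\ref{thm:two}, it gives an FPRAS for profiles with two supporters per candidate. None of our theorems depends on that preprint.

\section{Conclusion}

The structured domains considered here look alike for optimization, membership, uniqueness, and exact counting. They differ when ties must be broken uniformly. Voter-interval profiles admit an FPRAS and an almost uniform sampler. Candidate-interval profiles capture $\BIS$, and profiles with two supporters per candidate capture perfect matchings.

The classification has limits. The candidate-interval result is an equivalence, not an $\NP$-hardness result. The voter-interval algorithm inherits the large polynomial running time of the permanent algorithm, and a faster direct sampler would be useful. Corollary~\ref{cor:thiele} also requires strictly decreasing increments. With repeated positive increments, a voter's allowed range can contain more than two values, and the slack arcs in Lemma~\ref{lem:permanent} no longer count each committee once. We leave those rules open.

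\appendix
\section{Complexity Background}
\label{app:background}

A function is in $\SharpP$ if it counts the polynomial-length strings accepted by a polynomial-time test. It is $\SharpP$-hard under Turing reductions if every function in $\SharpP$ can be computed in polynomial time with an oracle for it. For a restricted domain, the input is promised to lie in that domain. The classes $\DeltaTwo$ and $\SharpOptP$ occur only in our account of earlier work; see~\cite{Ai} for their definitions.

\begin{definition}
An \emph{FPRAS} for a nonnegative function $F$ is a randomized algorithm that takes an input $x$ and an error $\varepsilon\in(0,1]$. It runs in time polynomial in $|x|$ and $1/\varepsilon$. With probability at least $3/4$, its output lies between $(1-\varepsilon)F(x)$ and $(1+\varepsilon)F(x)$.
\end{definition}

Taking the median of $O(\log(1/\delta))$ runs reduces the failure probability to $\delta$.

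\begin{definition}
An \emph{almost uniform sampler} for optimal committees takes an election $\mathcal E$ and an error $\delta\in(0,1)$. It runs in time polynomial in the input length and $1/\delta$. Its output distribution is within total variation distance $\delta$ of the uniform distribution on $\Opt(\mathcal E)$.
\end{definition}

\begin{definition}
An \emph{approximation-preserving reduction}~\cite{DGGJ} from $F$ to $G$ is a randomized oracle algorithm that meets the requirements of an FPRAS for $F$ whenever its oracle meets the accuracy requirement of an FPRAS for $G$. Its running time and the inverse errors in its queries are polynomial in $|x|$ and $1/\varepsilon$.
\end{definition}

Two functions are equivalent if each reduces to the other. In that case, either both have an FPRAS or neither does. A polynomial-time map that preserves the count exactly is a special case of such a reduction.

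\end{document}
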